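\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\cs}{C^{*}}

\begin{document}

\title[Universal SLLN for kernel regression]
{Sharp universal strong laws of large numbers for kernel regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Strong law of large numbers, conditional expectation, Nadaraya--Watson estimate, universal consistency.}

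\begin{abstract}
We determine how much integrability of the response $Y$ is needed for the Nadaraya--Watson regression estimate to converge almost surely, when nothing is assumed about the distribution of the covariate in $\R^d$. The answer depends on how the error is measured. For bandwidths of order $n^{-\gamma}$, $0<\gamma<1/d$, the estimate converges almost surely at almost every point if $|Y|\log\log|Y|$ is integrable, and no weaker moment condition suffices. In particular, the universal strong law of large numbers for conditional expectations, which asks for a first moment only, is false for this estimate. By contrast, the $L^p$ error tends to zero almost surely whenever $\E|Y|^p<\infty$, for every bandwidth sequence with $h_n\to0$ and $nh_n^d\to\infty$. The results cover the window, Epanechnikov and Gaussian kernels.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

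Kolmogorov's strong law of large numbers (SLLN) recovers an expectation from a sample under the sole assumption that the expectation exists. This paper is about the corresponding statement for \emph{conditional} expectations. Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ be independent and identically distributed (i.i.d.) in $\R^d\times\R$ with $\E|Y|<\infty$. Write $\mu$ for the law of $X$ and $m(x)=\E[Y\mid X=x]$ for the regression function. The simplest estimate of $m(x)$ averages the responses observed near $x$:
\begin{equation}\label{e:window}
\frac{\sum_{i=1}^n Y_i\,\one\{\|X_i-x\|\le h_n\}}{\sum_{i=1}^n \one\{\|X_i-x\|\le h_n\}},
\qquad h_n=n^{-\gamma},\quad 0<\gamma<1/d.
\end{equation}
This is the estimate of Nadaraya \cite{nadaraya} and Watson \cite{watson} with the window kernel. Does \eqref{e:window} converge to $m(x)$ almost surely, for $\mu$-almost every $x$, whatever the distribution of $(X,Y)$? In the terminology of \cite{kls}, this is the problem of the \emph{universal SLLN for conditional expectations}; see also Chapter 25 of \cite{gkkw}.

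Convergence in probability holds under a first moment, and almost sure convergence holds for bounded $Y$ \cite{devroye,gkp}. Boundedness was subsequently relaxed to moments of order larger than one and to conditions of Orlicz type \cite{zhao,stute,kls,walk10}. A first moment is known to suffice under restrictions on $\mu$ \cite{kls}. It also suffices for other estimates, namely truncated versions of \eqref{e:window} \cite{algoet}, recursive versions \cite{walk01}, and nearest neighbor estimates \cite{walk08}. For \eqref{e:window} itself, the problem has to our knowledge remained open, and we know of no distribution-free sufficient condition weaker than $\E[|Y|\log^+|Y|]<\infty$.

We show that the answer is negative, and that the exact moment condition is
\begin{equation}\label{e:loglog}
\E\big[\,|Y|\LL(|Y|)\,\big]<\infty,\qquad \LL(t):=\log\log(t+e^e).
\end{equation}
To see where the iterated logarithm comes from, note that one response of size $2^j$ distorts \eqref{e:window} if it falls in a window holding at most about $2^j$ points. What matters is therefore how long the expected number of points in the window can stay near $2^j$.
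\begin{itemize}
\item If $\mu$ has a density, this number grows like $n^{1-\gamma d}$. It passes $2^j$ within a bounded number of doublings of $n$, as in Kolmogorov's theorem.
\item For general $\mu$, it is still bounded below by a power of $n$, so it cannot stall for more than $O(j)$ doublings. This estimate leads to the condition $\E[|Y|\log^+|Y|]<\infty$.
\item We prove that, once a null set of points $x$ is discarded, any given location lies in such a window during only $O(\log j)$ doublings. A Cantor-type measure attains this bound.
\end{itemize}

Our second subject is the integrated error. Following Stone's theorem \cite{stone}, the authors of \cite{dw,ss} proved that kernel estimates are universally consistent in mean when $h_n\to0$ and $nh_n^d\to\infty$. Under the same conditions, almost sure convergence for bounded $Y$ is due to Devroye and Krzy\.zak \cite{dk}. For unbounded $Y$, strong universal consistency was obtained for nearest neighbor estimates in \cite{dgkl}. For kernel estimates, the closest results are Walk's. He treated the window kernel when the bandwidth changes only along a geometrically sparse sequence of sample sizes \cite{walk02}, and smooth kernels with regularly decaying bandwidths \cite{walk05}; see also Chapter 23 of \cite{gkkw}. We prove strong universal consistency with no smoothness of the kernel and no regularity of the bandwidth sequence.

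The method comes from the work of Owada and Wei \cite{ow} on Betti numbers of a sample outside a growing ball. Their statistic is not monotone in $n$, because the sample and the radius vary together. They separate these two dependencies and replace each by its extreme value over a block of sample sizes. This gives one upper and one lower bound per block, to which moment or concentration estimates and the Borel--Cantelli lemma are applied. Related monotonicity arguments appear in \cite{etemadi} and Chapter 3 of \cite{penrose}, and in the regression setting in \cite{walk02,walk10}. In \cite{ow}, regularity of the density keeps the mass of the relevant region nearly constant over a block. For an arbitrary $\mu$, the mass of a window may change by many orders of magnitude within one block. We therefore index the bounds by a block \emph{and} a level of mass. The main work is then to control the sum over levels.

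Section \ref{sec:setup} specifies the kernels, and Section \ref{sec:main} states the pointwise and integrated theorems. Their proofs are in Section \ref{sec:proofs}, with the geometric and moment estimates collected in the Appendix.

We note two limits on the scope. The kernels are radial and non-increasing throughout. The pointwise theorem concerns bandwidths within a power of $\log n$ of $n^{-\gamma}$, and we do not determine the optimal pointwise condition for other bandwidths.

\section{Setup}\label{sec:setup}

Let $d\ge1$, and let $B(x,r)$ be the \emph{closed} Euclidean ball with center $x$ and radius $r\ge0$.

\begin{definition}\label{d:kernel}
A kernel $K(x)=H(\|x\|)$ on $\R^d$ is \emph{admissible} if $H:[0,\infty)\to[0,\infty)$ is non-increasing, is continuous and positive at $0$, and there is $s_0>0$ such that $H(t+s_0)\le H(t)/2$ for all $t\ge0$.
\end{definition}

The last requirement is automatic when $H$ has compact support. Hence the window, triangular, Epanechnikov, quartic and tricube kernels are admissible. So are the Gaussian kernel and $e^{-\|x\|}$. For $h>0$, put
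$$
W_{n,i}(x;h):=\frac{K\big((x-X_i)/h\big)}{\sum_{j=1}^nK\big((x-X_j)/h\big)},
\qquad
m_{n,h}(x):=\sum_{i=1}^nW_{n,i}(x;h)\,Y_i,
$$
with the convention $0/0=0$. Thus $m_{n,h}$ is the Nadaraya--Watson estimate, with no truncation of the responses or of the denominator.

Our results are unaffected if $K$ or the bandwidth is multiplied by a constant. We may therefore take $H(0)=1$ and $s_0=1$, so that for some $r_*\in(0,1]$,
\begin{equation}\label{e:kernel}
H(0)=1,\qquad H(r_*)\ge\tfrac12,\qquad H(t+u)\le2^{1-u}H(t)\quad(t,u\ge0).
\end{equation}
This normalization is in force in all the proofs.

\section{Universal strong laws of large numbers}\label{sec:main}

In this section $K$ is an admissible kernel and $\mu$ is an arbitrary probability measure on $\R^d$.

\subsection{Pointwise convergence}

For $0<\gamma<1/d$, $a\ge0$ and $n\ge3$, consider the range of bandwidths
$$
I_n(a):=\big[\,n^{-\gamma}(\log n)^{-a},\ n^{-\gamma}(\log n)^{a}\,\big].
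$$

\begin{theorem}\label{t:pointwise}
Let $0<\gamma<1/d$.

\noindent $(i)$ If \eqref{e:loglog} holds, then for every $a\ge0$ and $\mu$-almost every $x$,
$$
\sup_{h\in I_n(a)}\big|m_{n,h}(x)-m(x)\big|\to0,\quad n\to\infty,\quad\text{a.s.}
$$

\noindent $(ii)$ Let $\Phi:[0,\infty)\to[0,\infty)$ be a Borel function with $\Phi(t)=o(t\log\log t)$ as $t\to\infty$. Let $(h_n)$ be a deterministic sequence such that $n^\gamma h_n$ is bounded away from $0$ and $\infty$. Then there is a distribution of $(X,Y)$, with $X$ bounded, $Y\ge0$, $\E Y<\infty$ and $\E\Phi(Y)<\infty$, such that for $\mu$-almost every $x$,
$$
\limsup_{n\to\infty}m_{n,h_n}(x)=\infty\quad\text{a.s.}
$$
\end{theorem}

\begin{remark}
Part $(i)$ is uniform in $h$. It therefore allows the bandwidth to depend on the data and on $x$, as long as it eventually lies in $I_n(a)$. Part $(ii)$ shows that \eqref{e:loglog} cannot be weakened even for a single deterministic sequence.
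\end{remark}

\begin{example}
Take the estimate \eqref{e:window} with the classical choice $\gamma=1/(d+4)$. Suppose that
$$
\P(|Y|>t)\sim\frac{1}{t\,\log t\,(\log\log t)^{c}},\qquad t\to\infty,
$$
for some $c>2$. Then $\E[|Y|\log^+|Y|]=\infty$, but \eqref{e:loglog} holds. So the estimate converges almost surely at almost every point, whatever the dependence between $X$ and $Y$. On the other hand, for each $\epsilon\in(0,1]$, Part $(ii)$ gives a distribution with $\E[|Y|\LL(|Y|)^{1-\epsilon}]<\infty$ for which the estimate is almost surely unbounded at almost every point. The case $\epsilon=1$ answers the question posed after \eqref{e:window}.
\end{example}

\subsection{Convergence of the integrated error}

The loss of an iterated logarithm disappears after integration over $x$. The reason is Part $(i)$ below, an almost sure version of the first condition in Stone's theorem \cite{stone} that holds for all bandwidths at once.

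\begin{theorem}\label{t:integrated}
$(i)$ There is a constant $C_0$, depending only on $d$ and $K$, with the following property. If $(X_i,Z_i)$, $i\ge1$, are i.i.d.\ copies of $(X,Z)$, where $Z\ge0$ and $\E Z<\infty$, then
$$
\limsup_{n\to\infty}\ \sup_{h>0}\ \sum_{i=1}^nZ_i\int W_{n,i}(x;h)\,\mu(dx)\le C_0\,\E Z\quad\text{a.s.}
$$

\noindent $(ii)$ Let $1\le p<\infty$ and $\E|Y|^p<\infty$. If $(h_n)$ is a deterministic sequence with $h_n\to0$ and $nh_n^d\to\infty$, then
$$
\int\big|m_{n,h_n}(x)-m(x)\big|^p\mu(dx)\to0,\quad n\to\infty,\quad\text{a.s.}
$$
\end{theorem}

\begin{example}
With $p=2$, Part $(ii)$ says that \eqref{e:window} is strongly universally consistent in the sense of \cite{gkkw}. The same holds for the Epanechnikov and Gaussian kernels. The bandwidths may be as small as $(n^{-1}\log\log n)^{1/d}$, and need not be monotone. With $p=1$, it applies to the distribution in Theorem \ref{t:pointwise} $(ii)$. For that distribution the estimate almost surely converges in $L^1(\mu)$, although it diverges $\mu$-almost everywhere.
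\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We quote three results. The first is the Lebesgue--Besicovitch theorem (Corollary 2.14 in \cite{mattila}): if $f\in L^1(\mu)$, then for $\mu$-almost every $x$,
\begin{equation}\label{e:besicovitch}
\frac1{\mu(B(x,r))}\int_{B(x,r)}f\,d\mu\to f(x),\qquad r\downarrow0.
\end{equation}
By monotone convergence, the same is then true for open balls centered at $x$.

The second is the Efron--Stein inequality (Section 3.1 in \cite{blm}). If $V$ is a square integrable function of finitely many independent variables, and $V^{(j)}$ is any square integrable function of all of them except the $j$th, then
\begin{equation}\label{e:ES}
\Var(V)\le\sum_j\E\big[(V-V^{(j)})^2\big].
\end{equation}

The third is the bounded case of Theorem \ref{t:integrated} $(ii)$.

\begin{proposition}[\cite{dk}; see also Chapter 23 in \cite{gkkw}]\label{p:DK}
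Suppose that $K\ge0$ is bounded below by a positive constant on some ball around the origin, and that $\int\sup_{u\in B(x,1)}K(u)\,dx<\infty$. If $Y$ is bounded, $h_n\to0$ and $nh_n^d\to\infty$, then $\int|m_{n,h_n}-m|\,d\mu\to0$ almost surely.
\end{proposition}

By \eqref{e:kernel}, admissible kernels satisfy these hypotheses.

We write $\cs$ for a finite positive constant whose value can change at each occurrence. It never depends on the sample size, the bandwidth, or a summation index.

\subsection{Proof of Theorem \ref{t:pointwise}}

For Part $(i)$ we first treat sums over balls, and then write the kernel as a mixture of balls. The supporting lemmas are in Sections \ref{sec:common} and \ref{sec:lem.pointwise}.

\begin{proof}[Proof of Theorem \ref{t:pointwise} $(i)$]
Let
$$
S_n(x,r):=\sum_{i=1}^nY_i\one\{X_i\in B(x,r)\},\qquad N_n(x,r):=\sum_{i=1}^n\one\{X_i\in B(x,r)\}.
$$
The main step is to show that if $Y\ge0$ satisfies \eqref{e:loglog}, then for every $a\ge0$ and $\mu$-almost every $x$,
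\begin{equation}\label{e:ball.slln}
\sup_{r\in I_n(a)}\Big|\frac{S_n(x,r)}{n\mu(B(x,r))}-m(x)\Big|\to0\quad\text{a.s.}
\end{equation}
Fix $\theta\in(1,2]$ and set
\begin{equation}\label{e:blocks}
v_k:=\lceil\theta^k\rceil,\qquad r_k:=\theta^{-\gamma k},\qquad b:=a+1,\qquad\delta:=(1-\gamma d)/2.
\end{equation}
If $v_k\le n<v_{k+1}$ and $k$ is large, then $\theta^k\le n<\theta^{k+1}$ and $I_n(a)\subset[k^{-b}r_k,k^br_k]$. We sort these radii by the mass of the ball. For an integer $j$, let
$$
\mathcal R_{k,j}(x):=\big\{r\in[k^{-b}r_k,\,k^br_k]:\ \theta^{j-k-1}<\mu(B(x,r))\le\theta^{j-k}\big\}.
$$
Call $(k,j)$ \emph{active} if this set is non-empty. By Lemma \ref{l:regular}, for $\mu$-almost every $x$ and all $k\ge k_0(x)$, the sets $\mathcal R_{k,j}(x)$ cover $[k^{-b}r_k,k^br_k]$, and every active pair satisfies
\begin{equation}\label{e:j.range}
\delta k\le j\le k.
\end{equation}
For an active pair, define
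\begin{equation}\label{e:def.balls}
B^\uparrow_{k,j}(x):=\bigcup_{r\in\mathcal R_{k,j}(x)}B(x,r),\qquad
B^\downarrow_{k,j}(x):=\bigcap_{r\in\mathcal R_{k,j}(x)}B(x,r).
\end{equation}
Both are open or closed balls centered at $x$, with mass in $[\theta^{j-k-1},\theta^{j-k}]$. Their radii are at most $k^br_k$, which tends to $0$. Put
$$
T^\uparrow_{k,j}:=\sum_{i=1}^{v_{k+1}}Y_i\one\{X_i\in B^\uparrow_{k,j}(x)\},\qquad
T^\downarrow_{k,j}:=\sum_{i=1}^{v_k}Y_i\one\{X_i\in B^\downarrow_{k,j}(x)\}.
$$
Since $Y\ge0$, whenever $v_k\le n<v_{k+1}$ and $r\in\mathcal R_{k,j}(x)$ we have
\begin{equation}\label{e:sandwich}
\frac{T^\downarrow_{k,j}}{\theta^{j+1}}\le\frac{S_n(x,r)}{n\mu(B(x,r))}\le\frac{T^\uparrow_{k,j}}{\theta^{j-1}}.
\end{equation}

Let $T$ be either $T^\uparrow_{k,j}$ or $T^\downarrow_{k,j}$, and let $\widehat T$ be the same sum with $Y_i$ replaced by $Y_i\one\{Y_i\le\theta^j\}$. Write $\varphi_j(y):=\min(1,y^2\theta^{-2j})$. The union bound and Chebyshev's inequality give, for $\epsilon>0$,
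\begin{align*}
\P\big(|T-\E\widehat T|>\epsilon\theta^j\big)
&\le\P(T\ne\widehat T)+\epsilon^{-2}\theta^{-2j}\Var(\widehat T)\\
&\le(1+\epsilon^{-2})\,v_{k+1}\,\E\big[\varphi_j(Y)\one\{X\in B^\uparrow_{k,j}(x)\}\big].
\end{align*}
By Lemma \ref{l:summable}, for $\mu$-almost every $x$ the right hand side is summable over the active pairs with $k\ge k_0(x)$. Hence, almost surely, $|T-\E\widehat T|\le\epsilon\theta^j$ for all but finitely many of these pairs.

It remains to estimate the means. Let $m^M(x):=\E[Y\one\{Y\le M\}\mid X=x]$ for $M\in\mathbb N$. By \eqref{e:j.range}, $\theta^j\ge M$ for all active pairs once $k$ is large. Applying \eqref{e:besicovitch} to $m$ and to $m^M$, we obtain
$$
\E\widehat T^\uparrow_{k,j}\le\theta^{j+1}\big(m(x)+o(1)\big),\qquad
\E\widehat T^\downarrow_{k,j}\ge\theta^{j-1}\big(m^M(x)-o(1)\big)
$$
as $k\to\infty$, uniformly over active $j$. Together with \eqref{e:sandwich}, this shows that almost surely
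\begin{align*}
\limsup_{n\to\infty}\sup_{r\in I_n(a)}\frac{S_n(x,r)}{n\mu(B(x,r))}&\le\theta^2m(x)+\theta\epsilon,\\
\liminf_{n\to\infty}\inf_{r\in I_n(a)}\frac{S_n(x,r)}{n\mu(B(x,r))}&\ge\theta^{-2}m^M(x)-\epsilon.
\end{align*}
Letting $M\to\infty$, $\epsilon\downarrow0$ and $\theta\downarrow1$ along sequences proves \eqref{e:ball.slln}.

Now let $Y$ be real valued, and put $\xi_i:=Y_i-m(x)$. Apply \eqref{e:ball.slln}, with $a+2$ in place of $a$, to $Y^+$, $Y^-$ and the constant $1$. For $\mu$-almost every $x$ there are then, almost surely, numbers $\epsilon_n\to0$ and $C_x<\infty$ such that, for all large $n$ and all $r\in I_n(a+2)$, we have $N_n(x,r)\ge1$ and
\begin{equation}\label{e:ball.bounds}
\Big|\sum_{i\le n:\,X_i\in B(x,r)}\xi_i\Big|\le\epsilon_nN_n(x,r),\qquad
\sum_{i\le n:\,X_i\in B(x,r)}|\xi_i|\le C_xN_n(x,r).
\end{equation}
Take $h\in I_n(a)$, and write $K_i:=K((x-X_i)/h)$, $s^-:=1/\log n$ and $s^+:=(\log n)^2$. For large $n$,
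\begin{equation}\label{e:denominator}
\sum_{i=1}^nK_i\ge\tfrac12N_n(x,s^-h)\ge\tfrac12.
\end{equation}
We split the integral in the identity
$$
\sum_{i=1}^n\xi_iK_i=\int_0^1\sum_{i=1}^n\xi_i\one\{K_i>u\}\,du
$$
into three ranges.

The range $u<H(s^+)$ contributes at most $H(s^+)\sum_{i\le n}|\xi_i|$ in absolute value. This tends to zero by \eqref{e:kernel} and Kolmogorov's SLLN.

If $H(s^+)\le u<H(s^-)$, then $\{i\le n:K_i>u\}=\{i\le n:X_i\in B(x,sh)\}$ for some $s\in[s^-,s^+]$. Since $sh\in I_n(a+2)$, \eqref{e:ball.bounds} shows that this range contributes at most $\epsilon_n\sum_{i\le n}K_i$.

If $u\ge H(s^-)$, then $K_i>u$ forces $X_i\in B(x,s^-h)$. So this range contributes at most $(1-H(s^-))\,C_xN_n(x,s^-h)$, and $H(s^-)\to1$.

By \eqref{e:denominator}, each contribution is $o(\sum_{i\le n}K_i)$, uniformly in $h\in I_n(a)$. This proves Part $(i)$.
\end{proof}

In the counterexample, the loss at each stage is a function whose mean exceeds its weak $L^1$ norm by a logarithmic factor. The same effect underlies the summation lemma for weak type estimates of Stein and Weiss \cite{sw}.

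\begin{proof}[Proof of Theorem \ref{t:pointwise} $(ii)$]
We take $X$ on the first coordinate axis, which we identify with $\R$. Set
$$
\beta:=4^{1/\gamma}>4,\qquad L_j:=1+\lfloor\log_\beta j\rfloor,\qquad k_1:=0,\qquad k_{j+1}:=k_j+L_j.
$$
Let $U_1,U_2,\dots$ be independent, where $U_j$ takes values in $\{1,\dots,L_j\}$ and
$$
\P(U_j\ge l)=\beta^{-(l-1)},\qquad1\le l\le L_j.
$$
Define
$$
X:=\sum_{j\ge1}4^{-(k_j+U_j)}.
$$
The base $4$ digits of $X$ are $0$ or $1$, with exactly one $1$ in each group of positions $(k_j,k_{j+1}]$. A possible value $x$ of $X$ thus determines the values $U_j(x)$.

Let $Q_p(x)$ be the set of possible values of $X$ whose first $p$ digits agree with those of $x$. Then
\begin{equation}\label{e:cylinder}
|x-z|\le4^{-p}\ \text{ for }z\in Q_p(x),\qquad|x-z|\ge4^{-p}/6\ \text{ for }z\in Q_p(x)\setminus Q_{p+1}(x).
\end{equation}
Given the preceding digits, each possible value of the next digit has probability at least $1/\beta$. Hence
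\begin{equation}\label{e:monotone.mass}
p\mapsto\beta^p\mu(Q_p(x))\ \text{ is non-decreasing}.
\end{equation}
Put $y_j(x):=\beta^{k_j}\mu(Q_{k_j}(x))$, which depends only on $U_1(x),\dots,U_{j-1}(x)$. Since $\beta^{L_i}\P(U_i=l)\ge\beta$ for $1\le l\le L_i$, we have
\begin{equation}\label{e:y.range}
4^{j-1}\le y_j(x)\le\beta^{k_j}.
\end{equation}
Let $p_j(x):=k_j+U_j(x)-1$, which is strictly increasing in $j$. Then
\begin{equation}\label{e:stall}
Q_{p_j(x)}(x)=\{z\in Q_{k_j}(x):U_j(z)\ge U_j(x)\},\qquad\beta^{p_j(x)}\mu\big(Q_{p_j(x)}(x)\big)=y_j(x).
\end{equation}

Next we define the response. Let $\Psi(t):=\Phi(t)+t$, which is still $o(t\log\log t)$. Choose finite sets of integers $G_1,G_2,\dots$, each lying to the right of the previous one, such that $\min G_i\ge i+1$ and
$$
1\le\sum_{j\in G_i}\frac1j\le2,\qquad\Psi(t)\le2^{-i}\,t\log\log t\quad\text{for }t\ge4^{\min G_i-1}.
$$
For $j\in G_i$, set $a_j:=1/(jL_j)$ and $g_j:=i$. For all other $j$, set $a_j=g_j:=0$. In every case $a_j\beta^{L_j-1}\le1$. Given $X$, draw a label $J\in\{0,2,3,\dots\}$ with
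$$
\P(J=j\mid X)=\frac{a_j\beta^{L_j-1}}{y_j(X)}\,\one\{U_j=L_j\},\qquad j\ge2,
$$
and give the remaining probability to $J=0$. This is possible by \eqref{e:y.range}. Let $Y:=g_Jy_J(X)$ if $J\ge2$, and $Y:=0$ otherwise. The sample $(X_i,Y_i)$ is generated together with its labels $J_i$.

We check the moment condition. For $j\in G_i$, we have $g_j\le j$ and $k_j\le j^2$, so \eqref{e:y.range} gives $\log\log(g_jy_j(X))\le\cs L_j$. Since $U_j$ is independent of $y_j(X)$,
$$
\E\big[\Psi(Y)\one\{J=j\}\big]=a_j\,\E\Big[\frac{\Psi(g_jy_j(X))}{y_j(X)}\Big]\le\cs\,\frac{i2^{-i}}{j}.
$$
Summing over $j\in G_i$ and over $i$ shows that $\E\Psi(Y)<\infty$.

We turn to the divergence. The variables $a_j\beta^{U_j-1}$ are independent and take values in $[0,1]$. Moreover,
$$
\E\beta^{U_j-1}=(L_j-1)(1-1/\beta)+1\ge L_j/2,\qquad\sum_ja_jL_j=\infty.
$$
Therefore, for $\mu$-almost every $x$,
\begin{equation}\label{e:diverge}
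\sum_ja_j\beta^{U_j(x)-1}=\infty.
\end{equation}
Fix such an $x$, and write $p_j=p_j(x)$ and $y_j=y_j(x)$. Let $n_p:=\lfloor c_0\beta^p\rfloor$, where $c_0\in(0,1)$ is so small that for all large $p$,
\begin{equation}\label{e:np}
4^{-p}/r_*\le h_{n_p}\le\cs4^{-p},\qquad n_p-n_{p-1}\ge c_0\beta^p/2.
\end{equation}
For large $j$, let $E_j$ be the event that $X_i\in Q_{k_j}(x)$ and $J_i=j$ for some $i\in(n_{p_j-1},n_{p_j}]$. These events are independent, because they involve disjoint sets of indices. A single index succeeds with probability $a_j\mu(Q_{k_j}(x))/y_j=a_j\beta^{-k_j}$. Hence
$$
\P(E_j)\ge1-\exp\big\{-c_0a_j\beta^{U_j(x)-1}/2\big\}\ge c_0a_j\beta^{U_j(x)-1}/4.
$$
By \eqref{e:diverge} and the second Borel--Cantelli lemma, almost surely $E_j$ occurs for infinitely many $j\in\bigcup_iG_i$.

On $E_j$, the successful index $i$ has $U_j(X_i)=L_j$ and $Y_i=g_jy_j$. By \eqref{e:stall}, $X_i\in Q_{p_j}(x)$. By \eqref{e:cylinder} and \eqref{e:np}, $|x-X_i|\le r_*h_{n_{p_j}}$. So on $E_j$ the numerator of the estimate at sample size $n_{p_j}$ is at least $g_jy_j/2$.

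Let $\Delta_j$ be the denominator at this sample size. Using \eqref{e:cylinder}--\eqref{e:stall}, \eqref{e:np} and \eqref{e:kernel}, we obtain, with $p=p_j$,
\begin{align*}
\E\Delta_j&\le\beta^p\Big(\mu(Q_p(x))+\sum_{s=1}^p\mu(Q_{p-s}(x))\,H(4^s/\cs)\Big)\\
&\le y_j\Big(1+\sum_{s\ge1}\beta^sH(4^s/\cs)\Big)=:C_1y_j,
\end{align*}
where $1\le C_1<\infty$. Since $\Delta_j$ is a sum of independent variables with values in $[0,1]$, we have $\E e^{\Delta_j}\le e^{2C_1y_j}$. Thus $\P(\Delta_j\ge3C_1y_j)\le e^{-y_j}$, which is summable by \eqref{e:y.range}.

It follows that, almost surely, the estimate at sample size $n_{p_j}$ is at least $g_j/(6C_1)$ for infinitely many $j\in\bigcup_iG_i$. As $g_j\to\infty$ along this set, the proof is finished.
\end{proof}

\subsection{Proof of Theorem \ref{t:integrated}}

We again bound the statistic over a block of sample sizes and over levels of mass. This time the bound will not involve the bandwidth at all. The supporting lemmas are in Sections \ref{sec:common} and \ref{sec:lem.integrated}. In this subsection and in Section \ref{sec:lem.integrated}, $\cs$ depends only on $d$ and $r_*$.

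\begin{proof}[Proof of Theorem \ref{t:integrated} $(i)$]
Fix $k\ge1$, and let
$$
N:=2^k,\qquad\lambda:=N\mu,\qquad\rho(x,z):=\lambda\big(B(x,\|x-z\|)\big).
$$
Let $l\ge0$ be an integer. If some closed ball $B$ centered at $x$ satisfies $2^l\le\lambda(B)<2^{l+1}$, let $B_l(x)$ be the smallest such ball. It exists because $r\mapsto\lambda(B(x,r))$ is right continuous. Define
\begin{equation}\label{e:def.D}
D_l(x):=\one\big\{B_l(x)\text{ exists and contains fewer than }2^{l-1}\text{ of }X_1,\dots,X_N\big\}.
\end{equation}
Let $q(x)$ be the largest of the numbers $2^{l+1}$ with $D_l(x)=1$, and let $q(x):=1$ if there is none. By construction, for every $n\ge N$ and $r\ge0$,
\begin{equation}\label{e:populated}
\lambda(B(x,r))\ge q(x)\quad\Longrightarrow\quad N_n(x,r)\ge\lambda(B(x,r))/4.
\end{equation}

Now take $N\le n<2N$, $h>0$ and $i\le n$. We split the integral of $W_{n,i}(x;h)$ according to the size of $\rho(x,X_i)$.

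Suppose first that $\rho(x,X_i)>q(x)^2$. If $\lambda(B(x,r))\ge\sqrt{\rho(x,X_i)}$, then \eqref{e:populated} shows that the denominator of $W_{n,i}(x;h)$ is at least $H(r/h)\lambda(B(x,r))/4$. Hence the function
$$
w(x):=\tfrac14W_{n,i}(x;h)\,\one\{\rho(x,X_i)>q(x)^2\}
$$
satisfies the hypotheses of Lemma \ref{l:far} with $z=X_i$. That lemma gives
\begin{equation}\label{e:far}
\int W_{n,i}(x;h)\,\one\{\rho(x,X_i)>q(x)^2\}\,\mu(dx)\le\cs/N.
\end{equation}

For the remaining $x$ we use only $W_{n,i}\le1$. Let
\begin{equation}\label{e:def.A}
A_l(x):=\{z:\rho(x,z)\le4^{l+1}\}.
\end{equation}
Then
$$
\one\{\rho(x,X_i)\le q(x)^2\}\le\one\{\rho(x,X_i)\le1\}+\sum_{l=0}^kD_l(x)\,\one\{X_i\in A_l(x)\}.
$$
By Lemma \ref{l:cones} $(ii)$, the first term on the right has $\mu$-integral at most $\cs/N$. Combining this with \eqref{e:far}, we get
\begin{equation}\label{e:majorant}
\begin{split}
\max_{N\le n<2N}\ \sup_{h>0}\ &\sum_{i=1}^nZ_i\int W_{n,i}(x;h)\,\mu(dx)\\
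&\le\frac{\cs}N\sum_{i=1}^{2N}Z_i+\sum_{l=0}^k\sum_{i=1}^{2N}Z_i\int D_l(x)\one\{X_i\in A_l(x)\}\,\mu(dx).
\end{split}
\end{equation}
The first term on the right converges almost surely to a constant multiple of $\E Z$.

Since $\E Z<\infty$, almost surely $\max_{i\le2N}Z_i\le2N$ for all large $k$. We may therefore replace $Z_i$ in the second term by $\widehat Z_i:=Z_i\one\{Z_i\le2N\}$. That term then becomes $V_k:=\sum_{l=0}^kV_{k,l}$, where
\begin{equation}\label{e:def.V}
V_{k,l}:=\sum_{i=1}^{2N}\widehat Z_i\int D_l(x)\one\{X_i\in A_l(x)\}\,\mu(dx).
\end{equation}
Lemma \ref{l:moments} and the triangle inequality in $L^2$ yield
$$
\E V_k\le\cs\,\E Z,\qquad\Var(V_k)\le\cs\,2^{-k}\,\E\big[Z^2\one\{Z\le2^{k+1}\}\big].
$$
The variances are summable, because $\sum_k2^{-k}z^2\one\{z\le2^{k+1}\}\le4z$ for $z\ge0$. By Chebyshev's inequality and the Borel--Cantelli lemma, $V_k-\E V_k\to0$ almost surely. In view of \eqref{e:majorant}, this proves Part $(i)$.
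\end{proof}

\begin{proof}[Proof of Theorem \ref{t:integrated} $(ii)$]
The reduction to Part $(i)$ is the standard truncation argument; see Chapter 23 of \cite{gkkw}. For $M\in\mathbb N$, let $m^M$ and $m^M_n$ be the regression function and its estimate with bandwidth $h_n$ for the response $Y\one\{|Y|\le M\}$. Put $Z_i:=|Y_i|^p\one\{|Y_i|>M\}$. The weights are non-negative and sum to at most one, so Jensen's inequality gives
$$
|m_{n,h_n}(x)-m^M_n(x)|^p\le\sum_{i=1}^nW_{n,i}(x;h_n)Z_i,\qquad\int|m-m^M|^p\,d\mu\le\E Z_1.
$$
Since $|m^M_n-m^M|\le2M$, Proposition \ref{p:DK} implies that $m^M_n\to m^M$ in $L^p(\mu)$ almost surely. By Part $(i)$,
$$
\limsup_{n\to\infty}\|m_{n,h_n}-m\|_{L^p(\mu)}\le\big(C_0^{1/p}+1\big)\big(\E[|Y|^p\one\{|Y|>M\}]\big)^{1/p}\quad\text{a.s.}
$$
The right hand side tends to zero as $M\to\infty$.
\end{proof}

\section{Appendix}

\subsection{Covering lemmas used for both theorems}\label{sec:common}

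Cover $\R^d$ by $\kappa_d<\infty$ closed cones with apex at the origin, such that any two non-zero vectors in the same cone form an angle of at most $\pi/6$. Parts $(ii)$ and $(iii)$ below are classical (see \cite{stone,dw,gkkw}); we include the short proofs.

\begin{lemma}\label{l:cones}
Let $\lambda$ be a finite Borel measure on $\R^d$, and let $z\in\R^d$.

\noindent $(i)$ If $x$ and $y$ lie in the same cone and $\|y\|\le\frac32\|x\|$, then $\|x-y\|\le\|x\|-\|y\|/10$.

\noindent $(ii)$ For every $q>0$, we have $\lambda\big\{x:\lambda(B(x,\|x-z\|))\le q\big\}\le\kappa_dq$.

\noindent $(iii)$ For $0<s\le r$,
$$
\int_{B(z,r)}\frac{\lambda(dx)}{\lambda(B(x,s))}\le(5r/s)^d.
$$
\end{lemma}

\begin{proof}
For $(i)$, note that $\frac32-2\cos(\pi/6)<-\frac15$. Hence
$$
\|x-y\|^2\le\|x\|^2-\tfrac15\|x\|\|y\|\le\big(\|x\|-\|y\|/10\big)^2.
$$

For $(ii)$, let $F$ be the set in question, and let $\Gamma$ be one of the cones. If $x\in F\cap(z+\Gamma)$, then by $(i)$ the sector $(z+\Gamma)\cap B(z,\|x-z\|)$ lies in $B(x,\|x-z\|)$. It therefore has mass at most $q$. These sectors are nested and cover $F\cap(z+\Gamma)$, so $\lambda(F\cap(z+\Gamma))\le q$.

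For $(iii)$, cover $B(z,r)$ by at most $(1+4r/s)^d$ balls of radius $s/2$. If $x$ belongs to such a ball $B$, then $B\subset B(x,s)$. So $B$ contributes at most $1$ to the integral.
\end{proof}

\subsection{Lemmas for Theorem \ref{t:pointwise}}\label{sec:lem.pointwise}

We keep the notation of \eqref{e:blocks}--\eqref{e:def.balls}, and put $A:=2bd+3$. The first lemma says that, at a typical point, the mass of a ball cannot shrink much faster than its volume over any range of scales.

\begin{lemma}\label{l:regular}
For $\mu$-almost every $x$ there is $k_0(x)\ge1$ such that, for all $k\ge k_0(x)$,
\begin{align}
\mu\big(B(x,3k^br_{k'})\big)&\le k^A\theta^{\gamma d(k-k')}\,\mu\big(B(x,k^{-b}r_k)\big),\qquad1\le k'\le k,\label{e:reg1}\\
\mu\big(B(x,k^{-b}r_k)\big)&\ge\theta^{-(1-\delta)k}.\label{e:reg2}
\end{align}
\end{lemma}

\begin{proof}
By Fubini's theorem and Lemma \ref{l:cones} $(iii)$,
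$$
\int\frac{\mu(B(x,r))}{\mu(B(x,s))}\,\mu(dx)\le(5r/s)^d,\qquad0<s\le r.
$$
Take $r=3k^br_{k'}$ and $s=k^{-b}r_k$. By Markov's inequality, the set of $x$ for which \eqref{e:reg1} fails has measure at most $15^dk^{-3}$. This is summable over $1\le k'\le k<\infty$, so \eqref{e:reg1} follows from the Borel--Cantelli lemma.

For $x$ in the support of $\mu$, the case $k'=1$ gives
$$
\mu\big(B(x,k^{-b}r_k)\big)\ge k^{-A}\theta^{-\gamma dk}\mu\big(B(x,3r_1)\big),\qquad\mu\big(B(x,3r_1)\big)>0.
$$
Since $\gamma d<1-\delta$, this implies \eqref{e:reg2} for large $k$.
\end{proof}

The next lemma is the only place where the iterated logarithm in \eqref{e:loglog} is needed.

\begin{lemma}\label{l:summable}
Suppose that $Y\ge0$ satisfies \eqref{e:loglog}. Then, for $\mu$-almost every $x$,
\begin{equation}\label{e:summable}
\sum_{\substack{(k,j)\text{ active},\\k\ge k_0(x)}}\theta^k\,\E\big[\varphi_j(Y)\one\{X\in B^\uparrow_{k,j}(x)\}\big]<\infty.
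\end{equation}
\end{lemma}

\begin{proof}
For $z\in\R^d$ and $j\ge1$, let $\mathcal T_j(z)$ be the set of integers $k\in[1,j/\delta]$ such that
\begin{align}
\mu\big(B(z,2k^br_k)\big)&>\theta^{j-k-1},\label{e:T1}\\
\mu\big(B(z,2k^br_{k'})\big)&\le k^A\theta^{\gamma d(k-k')}\theta^{j-k}\qquad\text{for all }1\le k'\le k.\label{e:T2}
\end{align}
This set does not depend on $x$. We claim that
\begin{equation}\label{e:count}
\#\mathcal T_j(z)\le\cs\log(j+2),
\end{equation}
uniformly in $z$. Indeed, let $k'<k$ both belong to $\mathcal T_j(z)$. Using \eqref{e:T1} for $k'$ and \eqref{e:T2} for $k$, we get
$$
\theta^{j-k'-1}<\mu\big(B(z,2k^br_{k'})\big)\le k^A\theta^{\gamma d(k-k')}\theta^{j-k}.
$$
Thus $\theta^{(1-\gamma d)(k-k')}<\theta(j/\delta)^A$. Since $\gamma d<1$, this proves \eqref{e:count}.

Now let $x$ be as in Lemma \ref{l:regular}. Let $(k,j)$ be active with $k\ge k_0(x)$, and let $z\in B^\uparrow_{k,j}(x)$. Choose $r\in\mathcal R_{k,j}(x)$ with $\|x-z\|\le r$. Then
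$$
\mu\big(B(x,\|x-z\|)\big)\le\theta^{j-k}.
$$
Moreover, $k\in\mathcal T_j(z)$. The bound $k\le j/\delta$ is \eqref{e:j.range}. Condition \eqref{e:T1} holds because $B(x,r)\subset B(z,2k^br_k)$. Condition \eqref{e:T2} follows from \eqref{e:reg1}, because $B(z,2k^br_{k'})\subset B(x,3k^br_{k'})$ and $\mu(B(x,k^{-b}r_k))\le\mu(B(x,r))\le\theta^{j-k}$.

Consequently, the sum in \eqref{e:summable} is at most
$$
F(x):=\sum_{j\ge1}\E\Big[\varphi_j(Y)\sum_{k\in\mathcal T_j(X)}\theta^k\,\one\big\{\mu(B(x,\|x-X\|))\le\theta^{j-k}\big\}\Big].
$$
By Lemma \ref{l:cones} $(ii)$ and \eqref{e:count},
$$
\int F\,d\mu\le\cs\,\E\sum_{j\ge1}\theta^j\log(j+2)\,\varphi_j(Y).
$$
For $y\ge0$, let $j_0\ge1$ be the least integer with $\theta^{j_0}\ge y$. Bounding $\varphi_j(y)$ by $1$ for $j\le j_0$, and by $\theta^{2(j_0-j)}$ for $j>j_0$, we obtain
$$
\sum_{j\ge1}\theta^j\log(j+2)\,\varphi_j(y)\le\cs\theta^{j_0}\log(j_0+2)\le\cs(1+y)\LL(y).
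$$
Hence $\int F\,d\mu<\infty$ by \eqref{e:loglog}, and $F$ is finite $\mu$-almost everywhere.
\end{proof}

\subsection{Lemmas for Theorem \ref{t:integrated}}\label{sec:lem.integrated}

The first lemma is deterministic. It bounds the total weight of one observation over those $x$ at which the relevant balls hold their share of the sample.

\begin{lemma}\label{l:far}
Let $\lambda$ be a finite Borel measure on $\R^d$, let $z\in\R^d$ and $h>0$, and write $\rho(x):=\lambda(B(x,\|x-z\|))$. Let $w\ge0$ be a Borel function. Suppose that at every $x$ with $w(x)>0$, we have $\rho(x)>1$, $H(\|x-z\|/h)>0$, and
\begin{equation}\label{e:w.bound}
w(x)\,H(r/h)\,\lambda(B(x,r))\le H(\|x-z\|/h)\quad\text{whenever }\lambda(B(x,r))\ge\sqrt{\rho(x)}.
\end{equation}
Then $\int w\,d\lambda\le\cs$.
\end{lemma}

\begin{proof}
After a translation and a dilation, we may assume that $z=0$ and $h=1$. We consider only points with $w(x)>0$.

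If $\|x\|\le r_*$, then $r=r_*$ is allowed in \eqref{e:w.bound}, so $w(x)\le2/\lambda(B(x,r_*))$. By Lemma \ref{l:cones} $(iii)$, such points contribute at most $2\cdot5^d$.

For the other points, fix one of the cones $\Gamma$. Let $t_s:=r_*(3/2)^s$ and, for $s\ge1$,
$$
\Gamma_s:=\{x\in\Gamma:t_{s-1}<\|x\|\le t_s\},\qquad\alpha_s:=\lambda(\Gamma_s),\qquad\Lambda_s:=\alpha_1+\dots+\alpha_s.
$$
Only indices with $\alpha_s>0$ matter. For such an $s$, let $\sigma=\sigma(s)\le s$ be the least index with $\Lambda_\sigma>\Lambda_s/2$. Then $\Gamma_\sigma\cup\dots\cup\Gamma_s$ has mass at least $\Lambda_s/2$. If $x\in\Gamma_s$, Lemma \ref{l:cones} $(i)$ shows that this union lies in $B(x,r)$ with $r=\|x\|-t_{\sigma-1}/10$.

If $\Lambda_s\ge2\sqrt{\rho(x)}$, this radius is allowed in \eqref{e:w.bound}. Then \eqref{e:kernel} gives
$$
w(x)\le2^{2-t_{\sigma-1}/10}/\Lambda_s.
$$
Otherwise, the choice $r=\|x\|$ gives $w(x)\le1/\rho(x)\le\min(1,4/\Lambda_s^2)$. Therefore
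$$
\int_{\Gamma\setminus B(0,r_*)}w\,d\lambda\le\sum_{\sigma\ge1}2^{2-t_{\sigma-1}/10}\sum_{s:\,\sigma(s)=\sigma}\frac{\alpha_s}{\Lambda_s}+\sum_s\alpha_s\min\big(1,4/\Lambda_s^2\big).
$$
If $\sigma(s)=\sigma$, then $\Lambda_\sigma\le\Lambda_s<2\Lambda_\sigma$. So each inner sum is at most $2$, and the first series is bounded by $\cs$. The second series is at most $\int_0^\infty\min(1,4/u^2)\,du=4$. Summing over the $\kappa_d$ cones completes the proof.
\end{proof}

Finally, we estimate the first two moments of \eqref{e:def.V}.

\begin{lemma}\label{l:moments}
For $k\ge1$, $0\le l\le k$ and $N=2^k$,
$$
\E V_{k,l}\le\cs4^le^{-2^l/8}\,\E Z,\qquad
\Var(V_{k,l})\le\cs4^{4l}e^{-2^l/16}\,N^{-1}\E\big[\widehat Z_1^2\big].
$$
\end{lemma}

\begin{proof}
Write $A(x)=A_l(x)$ and $V=V_{k,l}$, and let $\eta:=4^{l+1}/N$. By \eqref{e:def.A}, $A(x)$ contains $B_l(x)$ whenever the latter exists. It is an increasing union of balls of $\mu$-mass at most $\eta$. Together with Lemma \ref{l:cones} $(ii)$, this gives
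\begin{equation}\label{e:two.sided}
\mu(A(x))\le\eta\quad\text{for all }x,\qquad\mu\{x:z\in A(x)\}\le\kappa_d\eta\quad\text{for all }z.
\end{equation}

Let $D^{(j)}(x)$ be defined as in \eqref{e:def.D}, but with the $j$th observation deleted. Let $\widetilde D^{(i)}(x)$ be the indicator that $B_l(x)$ exists and contains at most $2^{l-1}+1$ of the points $X_j$ with $j\le N$, $j\ne i$. Then
$$
D_l(x)\le D^{(j)}(x)\le\widetilde D^{(i)}(x)\qquad\text{for all }i,j\le2N,
$$
and $\widetilde D^{(i)}(x)$ is independent of $(X_i,Z_i)$. The count $\zeta$ appearing in $\widetilde D^{(i)}(x)$ is binomial with mean at least $2^l-1$. Hence
\begin{equation}\label{e:chernoff}
\E\widetilde D^{(i)}(x)\le e^{2^{l-1}+1}\,\E e^{-\zeta}\le e^{2^{l-1}+1}\exp\big\{-(1-e^{-1})(2^l-1)\big\}\le e^2e^{-2^l/8}.
\end{equation}
By independence, \eqref{e:chernoff} and \eqref{e:two.sided},
$$
\E V\le2N\,e^2e^{-2^l/8}\int\E\big[Z\one\{X\in A(x)\}\big]\,\mu(dx)\le\cs4^le^{-2^l/8}\,\E Z.
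$$

For the variance, put
$$
S(x):=\sum_{i=1}^{2N}\widehat Z_i\one\{X_i\in A(x)\},\qquad\nu(x):=\sum_{i=1}^{2N}\one\{X_i\in A(x)\},
$$
so that $V=\int D_lS\,d\mu$. Let $V^{(j)}$ be the same integral with the $j$th observation deleted. The two integrands agree unless $X_j\in A(x)$, and both lie in $[0,D^{(j)}(x)S(x)]$. The Cauchy--Schwarz inequality and \eqref{e:two.sided} therefore yield
$$
(V-V^{(j)})^2\le\kappa_d\eta\int\one\{X_j\in A(x)\}\,D^{(j)}(x)\,S(x)^2\,\mu(dx).
$$
We sum over $j$, use $S(x)^2\le\nu(x)\sum_i\widehat Z_i^2\one\{X_i\in A(x)\}$, and apply \eqref{e:ES}. This gives
$$
\Var(V)\le\kappa_d\eta\sum_{i=1}^{2N}\int\E\big[\widehat Z_i^2\one\{X_i\in A(x)\}\,\nu(x)^2\,\widetilde D^{(i)}(x)\big]\,\mu(dx).
$$
Now $\nu(x)\le1+\nu^{(i)}(x)$, where $\nu^{(i)}(x)$ is the count without the $i$th observation. This count is binomial with mean at most $2\cdot4^{l+1}$, and the pair $(\nu^{(i)}(x),\widetilde D^{(i)}(x))$ is independent of $(X_i,Z_i)$. By the Cauchy--Schwarz inequality and \eqref{e:chernoff},
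$$
\E\big[(1+\nu^{(i)}(x))^2\,\widetilde D^{(i)}(x)\big]\le\cs4^{2l}e^{-2^l/16}.
$$
One more application of \eqref{e:two.sided} gives
$$
\Var(V)\le\cs\,\eta\cdot2N\cdot4^{2l}e^{-2^l/16}\cdot\eta\,\E\big[\widehat Z_1^2\big],
$$
which is the stated bound.
\end{proof}

\end{document}
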